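# A short proof of freezing on arbitrary subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazottes, Kucherenko and Quas proved that every proper subshift $X_0\subset A^{\mathbb Z^d}$ admits an explicit potential whose equilibrium states at low temperature are exactly the measures of maximal entropy of $X_0$. We give an elementary proof based on Jensen's inequality and the recursion $Z_i\le\frac14+Z_{i-1}^{2^d}$. It applies unchanged to one-sided shifts, and it improves the error term in the variation of the potential from $n^{-d}\log\log n$ to $n^{-d}$. A separate final section shows that $n^{-d}$ is optimal and that the equilibrium states before the transition have full support.

## 1. Introduction

### Setting

Let $A$ be a finite alphabet and let $X=A^{\mathbb L}$, where $\mathbb L=\mathbb Z^d$ or $\mathbb N_0^d$ and $d\ge1$. The space $X$ carries the shifts $\sigma^v$, $v\in\mathbb L$, and the metric
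$$\operatorname{dist}(x,y)=2^{-\min\{\|v\|_\infty\,:\,x_v\ne y_v\}}.$$
Fix a proper subshift $X_0$, that is, a closed set $\emptyset\ne X_0\subsetneq X$ with $\sigma^vX_0\subseteq X_0$ for all $v$. A finite pattern is *legal* if it occurs in a point of $X_0$.

An *$i$-block* is a pattern on the cube $C_i=\{0,\dots,2^i-1\}^d$. For $i\ge1$ it splits into $2^d$ blocks of level $i-1$, its *children*. The children of a legal block are legal. Let $n_i$ be the number of legal $i$-blocks. Then $2^{-id}\log n_i$ decreases to $h_0=h_{\rm top}(X_0)$, and $h_0<\log|A|$ because some block is illegal. Put
$$\kappa_i=2^{-id}\log n_i-h_0 .$$

Unless stated otherwise, measures are shift-invariant probability measures on $X$. For a finite set $B$ of sites, let $H_\mu(B)=-\sum_{u\in A^B}\mu[u]\log\mu[u]$. The entropy $h(\mu)$ is the limit of $H_\mu(B)/|B|$ along growing cubes. We use two textbook facts [8]:

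* The function $\mu\mapsto h(\mu)$ is affine and upper semicontinuous.
* $h_0=\max\{h(\mu):\mu(X_0)=1\}$.

In particular, the set $\mathrm{MME}(X_0)$ of measures attaining this maximum is nonempty and closed.

Given a nonincreasing sequence $(a_j)_{j\ge0}$ of positive numbers tending to $0$, define a continuous potential by
$$\varphi=0\ \text{ on }X_0,\qquad \varphi(x)=-a_j\ \text{ if }\operatorname{dist}(x,X_0)=2^{-j}. \tag{1}$$
Let $p(\beta)=\sup_\mu\big(h(\mu)+\beta\int\varphi\,d\mu\big)$, and let $\mathrm{ES}(\beta\varphi)$ be the set of measures attaining the supremum. Let $\mathrm{ZTA}(\varphi)$ be the set of limits of sequences $\mu_k\in\mathrm{ES}(\beta_k\varphi)$ with $\beta_k\to\infty$.

Following [3], $\varphi$ has a *freezing phase transition at $\beta_c$* if $\mathrm{ES}(\beta\varphi)$ is the same set for all $\beta>\beta_c$ and differs from that set for every $\beta<\beta_c$. It *freezes on $X_0$* if, in addition, $X_0$ is the smallest subshift containing the supports of all measures in $\mathrm{ZTA}(\varphi)$.

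### Previous results

In dimension one, explicit freezing potentials were given by Hofbauer [6] for a fixed point and by Kucherenko and Thompson [9] for subshifts of finite type. Bédaride, Cassaigne, Hubert and Leplaideur [1], following work of Bruin and Leplaideur, treated the Thue–Morse subshift with $a_j\asymp1/j$. General nonconstructive existence theorems appear in [2, 4, 10]. Hedges [5] computes a freezing potential for a prescribed ergodic measure by a search procedure.

The best known result with an explicit potential and an explicit rate for every subshift is due to Chazottes, Kucherenko and Quas [3, Theorem A, made precise in Theorem 3.6]. For $\mathbb L=\mathbb Z^d$ they prove freezing onto $\mathrm{MME}(X_0)$ when
$$a_{2^{i+1}}\ \ge\ \kappa_i+\frac{2\log^+i+3}{2^{id}}\qquad(i\ge0). \tag{2}$$
Their proof is the only one I know. It joins an ergodic measure with the $\mathbb Z^d$-odometer and builds an equivariant tiling by maximal legal dyadic cubes. It then estimates the entropies of three nested partitions, conditioned on the lexicographic past. A second argument, by inducing on an extension of the shift, treats one-sided shifts with $d=1$ at a weaker rate [3, Theorem 5.3].

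### The result

**Theorem 1.** *Let $\mathbb L=\mathbb Z^d$ or $\mathbb N_0^d$, and suppose that*
$$a_0>\log(4|A|)-h_0,\qquad a_{2^{i+1}-1}>\kappa_i+\frac{\log4}{2^{id}}\quad(i\ge0). \tag{3}$$
*Then $p(1)=h_0$ and $\mathrm{ES}(\varphi)=\mathrm{MME}(X_0)$. Moreover, there is $\beta_c\in(0,1]$ such that:*

* *(a) for $\beta>\beta_c$, we have $\mathrm{ES}(\beta\varphi)=\mathrm{MME}(X_0)=\mathrm{ZTA}(\varphi)$;*
* *(b) for $\beta<\beta_c$, every $\mu\in\mathrm{ES}(\beta\varphi)$ satisfies $\mu(X_0)=0$.*

*In particular, $\varphi$ has a freezing phase transition at $\beta_c$. It freezes on $X_0$ whenever $X_0$ is the smallest subshift supporting all its measures of maximal entropy.*

An explicit sequence satisfying (3) is
$$a_0=\log|A|-h_0+2,\qquad a_j=\kappa_i+2\cdot2^{-id}\quad\text{for }2^i\le j<2^{i+1}.$$
Write $\operatorname{var}_n\varphi=\sup\{|\varphi(x)-\varphi(y)|:\operatorname{dist}(x,y)\le2^{-n}\}$. For this choice,
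$$\operatorname{var}_n\varphi\le a_n=\kappa_{\lfloor\log_2n\rfloor}+O(n^{-d}).$$

The main contribution is the proof, all of which is in Section 2. It uses no ergodicity, joinings, odometers, equivariant tilings or conditional entropy. The statement also improves on [3]: the term $2\log^+i$ is gone, and the same rate holds for one-sided shifts in every dimension. Section 3 checks that Theorem 1 contains the theorem of [3]. Section 4 contains two complements that the proof does not need.

The idea of describing a configuration by legal dyadic blocks comes from [3]. The recursive cost below is the standard tree-coding device of data compression; see [11, 12].

## 2. Proof of Theorem 1

Put
$$b_{-1}=\log(4|A|),\qquad b_i=2^{-id}\log(4n_i)\quad(i\ge0),\qquad b_\infty=h_0=\lim_{i\to\infty}b_i .$$
In this notation, (3) says that $a_{2^{i+1}-1}>b_i-h_0$ for every integer $i\ge-1$.

For $x\in X$, let
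$$\ell(x)=\sup\{i\ge0: x|_{C_i}\text{ is legal}\},$$
with $\ell(x)=-1$ if there is no such $i$. Thus $x|_{C_i}$ is legal exactly when $\ell(x)\ge i$.

**Lemma 2.** *Every invariant measure $\mu$ satisfies $h(\mu)\le\int b_{\ell(x)}\,d\mu(x)$.*

*Proof.* Define the *cost* of an $i$-block $u$ recursively by
$$\lambda(u)=\begin{cases}\log(4n_i)&\text{if $u$ is legal},\\ \log(4|A|)&\text{if $u$ is illegal and } i=0,\\ \sum_k\lambda(u_k)&\text{if $u$ is illegal and } i\ge1,\end{cases}$$
where $u_1,\dots,u_{2^d}$ are the children of $u$.

Let $Z_i=\sum_ue^{-\lambda(u)}$, the sum being over all $i$-blocks. The legal blocks contribute exactly $\frac14$, and a block is determined by its children. Hence
$$Z_0\le\tfrac14+\tfrac14,\qquad Z_i\le\tfrac14+Z_{i-1}^{\,2^d},$$
and by induction $Z_i\le\frac12$ for all $i$. Let $m_i=2^{-id}\int\lambda(x|_{C_i})\,d\mu$ be the mean cost per site. Jensen's inequality gives
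$$H_\mu(C_i)-2^{id}m_i=\sum_{u:\,\mu[u]>0}\mu[u]\log\frac{e^{-\lambda(u)}}{\mu[u]}\le\log Z_i<0. \tag{4}$$

It remains to compute $m_i$. The children of a legal block are legal, so every $i$-block $u$ with $i\ge1$ satisfies
$$\lambda(u)=\sum_k\lambda(u_k)+2^{id}(b_i-b_{i-1})\,\mathbf 1_{\{u\text{ legal}\}}.$$
Integrating and using the invariance of $\mu$, we get
$$m_i=m_{i-1}+(b_i-b_{i-1})\,\mu(\ell\ge i).$$
Since $m_0=\int b_{\min(\ell,0)}\,d\mu$, it follows that $m_i=\int b_{\min(\ell,i)}\,d\mu$ for all $i$. By bounded convergence, $m_i\to\int b_\ell\,d\mu$. Now divide (4) by $2^{id}$ and let $i\to\infty$. ∎

*Proof of Theorem 1.* We claim that
$$b_{\ell(x)}+\varphi(x)\le h_0,\quad\text{with equality only if }x\in X_0. \tag{5}$$
This is clear if $\ell(x)=\infty$. If $\ell(x)=i<\infty$, then $x|_{C_{i+1}}$ is illegal. So $x$ differs from each point of $X_0$ at some site of norm at most $2^{i+1}-1$. Therefore $\varphi(x)\le-a_{2^{i+1}-1}<h_0-b_i$, which proves (5).

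By Lemma 2 and (5), $h(\mu)+\int\varphi\,d\mu\le h_0$, and the inequality is strict unless $\mu(X_0)=1$. Hence $p(1)=h_0$ and $\mathrm{ES}(\varphi)=\mathrm{MME}(X_0)$.

The rest is routine. The function $p$ is continuous, nonincreasing and at least $h_0$, and $p(0)=\log|A|>h_0$. So $\{\beta:p(\beta)=h_0\}=[\beta_c,\infty)$ for some $\beta_c\in(0,1]$.

(a) Let $\beta>\beta_c$. Every $\mu$ satisfies
$$h(\mu)+\beta\int\varphi\,d\mu\le h_0+(\beta-\beta_c)\int\varphi\,d\mu,$$
and the right side is less than $h_0$ unless $\mu(X_0)=1$. Thus $\mathrm{ES}(\beta\varphi)=\mathrm{MME}(X_0)$. This set is closed, so it equals $\mathrm{ZTA}(\varphi)$.

(b) Let $\beta<\beta_c$ and $\mu\in\mathrm{ES}(\beta\varphi)$, and put $t=\mu(X_0)$. The restrictions of $\mu$ to $X_0$ and to its complement are invariant. Since entropy is affine, $p(\beta)\le th_0+(1-t)p(\beta)$. As $p(\beta)>h_0$, this forces $t=0$. ∎

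## 3. Comparison with the original statement

Applying Theorem 1 to $K\varphi$ for a large constant $K$ gives the following.

**Corollary 3.** *If $\inf_{i\ge0}a_{2^{i+1}}/(\kappa_i+2^{-id})>0$, then (a) and (b) hold for some $\beta_c\in(0,\infty)$.*

Every sequence satisfying (2) satisfies this hypothesis. So we obtain all the conclusions of [3, Theorem A] for all the potentials of [3, Theorem 3.6].

Theorem 3.6 of [3] also asserts the normalization $p(1)=h_0$, $\mathrm{ES}(\varphi)=\mathrm{MME}(X_0)$. Since $3>\log4$, condition (2) implies the second half of (3). If every letter is legal, then $n_0=|A|$, and (2) gives $a_0\ge a_2\ge\log|A|-h_0+3$. This implies the first half of (3), so Theorem 1 gives the normalization too.

If some letters are illegal, the normalization as printed in [3] needs a small correction. The uniform Bernoulli measure shows that $p(1)\ge\log|A|-a_0$. For example, let $|A|=100$ and let $X_0$ be a fixed point. Then (2) allows $a_0=4$, in which case $p(1)>0=h_0$. The natural correction is to read $n_0$ as $|A|$ in (2), and with that reading (2) again implies (3). The same Bernoulli bound shows that our condition on $a_0$ is necessary up to the additive constant $\log4$.

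Corollary 3 improves two of the special cases in [3].

* If $X_0$ is a full shift on a smaller alphabet, then $\kappa_i=0$, and $a_j\asymp j^{-d}$ suffices. The rate in [3] is $j^{-d}\log\log j$.
* If $X_0$ has polynomial complexity, then $\kappa_i=O((i+1)2^{-id})$, and $a_j\asymp j^{-d}\log j$ suffices. For two-sided substitution shifts this is the rate of [3, Corollary 3.8]. For one-sided shifts with $d=1$ it improves the rate $j^{-1}\log^2j$ of [3, Corollary 5.5].

Like the theorem of [3], Corollary 3 does not give the special rate $1/j$ that [1] obtains for the Thue–Morse subshift.

## 4. Two complements

In this section $\mathbb L=\mathbb Z^d$, and $\varphi$ is any potential of the form (1). We do not assume (3).

**Theorem 4.** *Let $X_0$ be any proper subshift.*

* *(i) If $a_n=o(n^{-d})$, then $p(\beta)>h_0$ for every $\beta$, and $\varphi$ has no freezing phase transition.*
* *(ii) For every $\beta$, each $\mu\in\mathrm{ES}(\beta\varphi)$ with $\mu(X_0)=0$ has full support.*

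Part (i) shows that the order $n^{-d}$ of the error term cannot be improved. It was known when $\sum n^{d-1}a_n<\infty$ [3, Theorem B]. For one-sided shifts with $d=1$, Jiang, Li and Sun [7] prove a more general non-freezing criterion.

By part (ii), all equilibrium states with $\beta<\beta_c$ in Theorem 1 and Corollary 3 have full support. This answers the question left open at the end of [3, Section 2.4].

Both parts use the idea of randomly inserting a missing pattern, taken from the proof of [3, Theorem B].

Let $Q=\{0,\dots,s-1\}^d$, and call the sets $v+Q$, $v\in s\mathbb Z^d$, *cells*. Let $\mu$ be an invariant measure and $W$ a pattern on $Q$ with $\mu[W]=0$. Let $G\subseteq X$ be a Borel set and let $0<\delta<1$. Sample $x$ from $\mu$. Independently for each cell $v+Q$ with $\sigma^vx\in G$, overwrite that cell by $W$ with probability $\delta$. Call the result $y$.

The law of $y$ is invariant under $s\mathbb Z^d$. Hence the average $\nu$ of the laws of $\sigma^vy$, $v\in Q$, is an invariant measure.

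**Lemma 5.** $\displaystyle h(\nu)\ge h(\mu)+\delta\,\mu(G)\big(s^{-d}\log(1/\delta)-\log|A|\big).$

*Proof.* Let $B$ be a cube made of $N$ cells, and let $S$ be the set of overwritten cells in $B$. Then $\mathbb E|S|=N\delta\mu(G)$. Almost surely $W$ does not occur in $x$. So $y|_B$ determines $S$, and it determines $x|_B$ outside the cells of $S$. Therefore, with $H$ denoting Shannon entropy,
$$H(x|_B,S)\le H(y|_B)+N\delta\mu(G)\,s^d\log|A|.$$
On the other hand,
$$H(x|_B,S)\ge H(x|_B)+H(S\mid x)\ge H_\mu(B)+N\mu(G)\,\delta\log(1/\delta).$$
Finally, by concavity of entropy,
$$H_\nu(B)\ge s^{-d}\sum_{v\in Q}H(y|_{v+B})\ge H(y|_B)-o(|B|).$$
Combine these inequalities, divide by $|B|=Ns^d$, and let $N\to\infty$. ∎

*Proof of Theorem 4(i).* Since $p$ is nonincreasing, we may assume $\beta>0$. Take $\mu\in\mathrm{MME}(X_0)$, an illegal pattern $W$ on some cube $Q$, $G=X$ and $\delta=n^{-d}$.

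Almost surely $x\in X_0$, so $-\varphi(\sigma^vy)\le a_r$, where $r$ is the sup-norm distance from $v$ to the nearest overwritten site. Each site is overwritten with probability $\delta$. Hence, as $n\to\infty$,
$$-\int\varphi\,d\nu\le a_n+\delta\sum_{\|w\|_\infty<n}a_{\|w\|_\infty}=o(\delta\log n).$$
By Lemma 5, $h(\nu)\ge h_0+\delta(ds^{-d}\log n-\log|A|)$. Taking $n$ large gives $p(\beta)>h_0$.

If $\varphi$ had a freezing phase transition, a single measure $\eta$ would satisfy $h(\eta)+\beta\int\varphi\,d\eta=p(\beta)>h_0$ for all large $\beta$. This forces $\eta(X_0)=1$ and $h(\eta)>h_0$, which is impossible. ∎

*Proof of Theorem 4(ii).* Suppose that some pattern has $\mu$-measure zero. By invariance, the probability that $x|_Q$ is legal tends to $\mu(X_0)=0$ as $s\to\infty$. Choose $s$ so large that this probability is less than $3^{-d}$ and that some pattern $W$ on $Q$ contains both a null pattern and an illegal pattern.

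The *neighbours* of a cell are the $3^d$ cells equal or adjacent to it, diagonals included. Let $G$ be the set of $x$ that are illegal on every neighbour of $Q$. By the union bound, $\mu(G)>0$. Construct $y$ and $\nu$ as above. Since $W$ is illegal, every neighbour of an overwritten cell is illegal in both $x$ and $y$.

A cube of side at least $2s$ that meets a cell contains one of its neighbours, as one checks in each coordinate. Now let $v$ be a site at distance at least $s$ from all overwritten sites. Each cube $v+[-j,j]^d$ either misses the overwritten cells, or has side greater than $2s$ and is illegal in both $x$ and $y$. In either case, it is legal in $x$ if and only if it is legal in $y$. The value $\varphi(\sigma^vx)$ depends only on which of these cubes are legal, so $\varphi(\sigma^vy)=\varphi(\sigma^vx)$.

A given site is at distance less than $s$ from an overwritten site with probability at most $3^d\delta$. Therefore
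$$\Big|\int\varphi\,d\nu-\int\varphi\,d\mu\Big|\le3^da_0\,\delta .$$
Together with Lemma 5, this gives
$$h(\nu)+\beta\int\varphi\,d\nu\ \ge\ p(\beta)+s^{-d}\mu(G)\,\delta\log(1/\delta)-O(\delta).$$
The right side exceeds $p(\beta)$ for small $\delta$, a contradiction. ∎
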